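\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\SR}{\mathrm{SR}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\SCH}{\mathrm{SCH}}
\newcommand{\MAC}{\mathrm{MA}_{\omega_1}(\mathrm{Cohen})}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rst}{\!\upharpoonright\!}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Pcal}{\mathscr{P}}

\begin{document}

\title[SCH from semi-stationary reflection]{A short proof of the Singular Cardinal Hypothesis from semi-stationary reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{semi-stationary reflection, singular cardinal hypothesis, better scales, square, tree property}

\begin{abstract}
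We give a short proof of the theorem of Sakai and Veli\v{c}kovi\'{c} that semi-stationary reflection implies the Singular Cardinal Hypothesis. For each regular $\kappa\geq\omega_2$ we read off an injection of ${}^\omega\kappa$ into $\kappa$ from a tree of countable elementary submodels. No PCF theory and no games are involved. The same lemmas also shorten the proofs of their theorems on better scales, on square and on two cardinal tree properties.
\end{abstract}

\maketitle

\section*{Introduction}

Solovay \cite{Sol} proved that the Singular Cardinal Hypothesis ($\SCH$) holds above a strongly compact cardinal. It has since turned out that the large cardinal can be replaced by reflection principles at $\omega_2$. Two of these will concern us. For $\lambda\geq\omega_2$, the principle $\SR(\lambda)$ of Foreman, Magidor and Shelah \cite{FMS} reads:
\begin{quote}{\em
Each stationary $S\subseteq[\lambda]^\omega$ reflects, that is, $S\cap[I]^\omega$ is stationary in $[I]^\omega$ for some $I$ of size $\omega_1$ with $\omega_1\subseteq I\subseteq\lambda$.}
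\end{quote}
For countable sets write $x\sqsubseteq y$ if $x\subseteq y$ and $x\cap\omega_1=y\cap\omega_1$. Call $S\subseteq[\lambda]^\omega$ \emph{full} if it is upward closed in $[\lambda]^\omega$ under $\sqsubseteq$. Shelah's semi-stationary reflection principle $\SSR(\lambda)$, from \cite[Chapter XIII]{ShP}, reads:
\begin{quote}{\em
Each full stationary $S\subseteq[\lambda]^\omega$ reflects.}
\end{quote}
We write $\SR$ and $\SSR$ when these hold for all $\lambda\geq\omega_2$. Clearly $\SR$ implies $\SSR$. The converse fails, by Sakai \cite{Sa08}.

Veli\v{c}kovi\'{c} \cite{Vel} and Foreman and Todor\v{c}evi\'{c} \cite{FT} derived $\SCH$ from strengthenings of $\SR$, and Shelah \cite{Sh08} derived it from $\SR$ itself. Minaud \cite{Min} simplified Shelah's argument. Sakai and Veli\v{c}kovi\'{c} \cite{SV} then proved that $\SSR$ suffices. They take a better scale, which PCF theory provides at the least failure of $\SCH$, and use a game and a coding of countable ordinals to build a stationary set which does not reflect. They also need Todor\v{c}evi\'{c}'s bound $2^\omega\leq\omega_2$ from \cite{Tod}. Later Sakai \cite{Sa15} gave proofs of $\SCH$ without better scales, from $\SR$ and from the Fodor-type reflection principle. To our knowledge, the proofs from $\SR$ and $\SSR$ all go by turning a counterexample to $\SCH$ into a non-reflecting set.

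Our main purpose is to give a direct proof that $\SSR$ implies $\SCH$. The idea is as follows. If $M$ is a countable elementary submodel and $\gamma\in M$ has cofinality $\omega_1$, then no $\sqsubseteq$-extension of $M$ enters the gap between $\sup(M\cap\gamma)$ and $\gamma$. Under $\SSR$, one use of the pressing down lemma gives extensions of $M$ with arbitrarily long gaps, all starting below one fixed ordinal. Iterating this, we attach to each $b\in{}^\omega\kappa$ a model whose gaps record $b$. One more extension produces an ordinal below $\kappa$ from which $b$ can be recovered. So $\kappa^\omega=\kappa$ for every regular $\kappa\geq\omega_2$. There is no induction on $\kappa$, and the bound $2^\omega\leq\omega_2$ is simply the first case. Silver's theorem then gives $\SCH$.

Several ingredients are known. The extension property in Lemma \ref{lem:global} is a form of the principle $\mathrm{CC}^{**}$ of Doebler and Schindler \cite{DS}, a global version of Shelah's strong Chang's Conjecture; see the survey \cite{Cox}. We include its proof. The persistence of gaps is used in \cite[Lemma 2.2]{SV}. Recording information in the intervals met by a fixed cofinal set goes back to \cite{Sol}, \cite{Tod} and \cite{Vel}, and trees of extensions appear in \cite{Tod} and \cite{TW}. Our pressing down step is an analogue of weak normality for ultrafilters, as in Ketonen \cite{Ket}. What we add is that the extension property creates the gaps by itself, so that a count of branches replaces both the game and the non-reflecting set.

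We also reprove, in full, the other three implications of \cite{SV}. Two of them are local: $\SSR(\lambda^+)$ excludes better scales at $\lambda$, and $\SSR(\lambda)$ excludes $\square(\lambda)$. For these we do use a form of the game from \cite{Vel}. The argument for scales differs from that of \cite{SV}, and it works from $\SSR(\lambda)$ as well. The argument for square is that of \cite{Vel} and \cite{SV}, without the auxiliary notion of a weakly full set. The third implication concerns the tree properties of Weiss \cite{We}. Here we keep the plan of \cite{SV}, but remove the game and shorten the lemma on trees with countable levels. For the strong tree property, Torres-P\'erez and Wu \cite{TW} have weakened the hypothesis $\MAC$ to $\neg\mathrm{CH}$. We do not reprove their result, or the independence results of \cite{SV}.

Section \ref{sec:prelim} contains three lemmas on countable models, and Section \ref{sec:sch} completes the proof of $\SCH$. Section \ref{sec:local} treats scales and square, and Section \ref{sec:trees} treats the tree properties. The last three sections are independent of each other.

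\section{Preliminaries}\label{sec:prelim}

Let $E^\kappa_{\omega_1}$ be the set of ordinals below $\kappa$ of cofinality $\omega_1$. We use the basic facts on clubs in $[A]^\omega$ freely. In particular, every club contains all countable sets closed under a suitable $F:[A]^{<\omega}\to A$. Through a bijection fixing $\omega_1$ pointwise, $\SR(\lambda)$ and $\SSR(\lambda)$ apply to any set $A\supseteq\omega_1$ of size $\lambda$.

By $\SCH$ we mean that $\lambda^{\cof(\lambda)}=\lambda^+$ whenever $\lambda$ is singular and $2^{\cof(\lambda)}<\lambda$. The only result on cardinal arithmetic that we quote is the following.

\begin{fact}[Silver \cite{Sil}]\label{fact:silver}
If $\SCH$ holds at all singular cardinals of cofinality $\omega$, then it holds at all singular cardinals.
\end{fact}

Throughout, $p$ is a finite list of the objects under discussion, $\theta$ is a regular cardinal sufficiently large relative to $p$, and $\unlhd$ is a well-ordering of $H_\theta$. A \emph{model} is a countable elementary submodel of $(H_\theta,\in,\unlhd,p)$. A model $N$ \emph{covers} $a$ if $a\in K$ for some $K\in N$ of size at most $\omega_1$. We write $\min(N\setminus\delta)$ for the least ordinal in $N$ which is $\geq\delta$. If $\gamma<\theta$ is a limit ordinal of cofinality at most $\omega_1$, let $c_\gamma$ be the $\unlhd$-least map from $\omega_1$ onto a cofinal subset of $\gamma$.

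\begin{lemma}\label{lem:basic}
Let $N$ be a model.
\begin{enumerate}
\item[(a)] If $\gamma\in N$ is a limit ordinal of cofinality at most $\omega_1$, then $c_\gamma[N\cap\omega_1]$ is a cofinal subset of $N\cap\gamma$. Hence $M\cap\gamma$ is cofinal in $N\cap\gamma$ for every model $M\sqsubseteq N$ with $\gamma\in M$.
\item[(b)] Suppose that $\kappa\in N$ is regular, $\kappa\geq\omega_2$, and $N$ covers $\delta<\kappa$. Then $\gamma=\min(N\setminus\delta)$ is below $\kappa$, and either $\gamma=\delta$ or $\cof(\gamma)=\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from elementarity. For (b), take $K\in N$ of size at most $\omega_1$ with $\delta\in K\subseteq\kappa$. Then $\gamma\leq\sup K<\kappa$. Suppose $\gamma>\delta$. The ordinal $\sup(K\cap\gamma)$ belongs to $N$ and lies in $[\delta,\gamma]$, so it equals $\gamma$. Thus $\gamma$ is a limit of cofinality at most $\omega_1$. Its cofinality is not $\omega$, because $N\cap\gamma$ is bounded in $\gamma$.
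\end{proof}

\begin{lemma}\label{lem:local}
Let $A\in H_\theta$ be such that $\omega_1\subseteq A$ and $|A|\geq\omega_2$, and assume $\SSR(|A|)$. Then for club many $x\in[A]^\omega$, every $a\in H_\theta$ is covered by some model $N\sqsupseteq x$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $x\in[A]^\omega$ for which this fails, and choose a witness $a_x$ for each $x\in S$. A witness for $x$ is also a witness for any $y\sqsupseteq x$, so $S$ is full. Suppose that $S$ is stationary. Then it reflects to some $I$. Write $I$ as the union of a continuous increasing chain $(x_\xi:\xi<\omega_1)$ of countable sets. The set
\[
T=\{\xi<\omega_1: x_\xi\in S\text{ and }x_\xi\cap\omega_1=\xi\}
\]
is stationary. Take a model $N$ which contains the chain and the set $\{a_{x_\xi}:\xi\in T\}$ as elements, and such that $\xi=N\cap\omega_1$ is in $T$. Then $x_\xi=\bigcup_{\eta<\xi}x_\eta\sqsubseteq N$, and $N$ covers $a_{x_\xi}$. This is a contradiction.
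\end{proof}

\begin{lemma}\label{lem:global}
Assume $\SSR$, and let $Y$ be an uncountable set listed in $p$. For every model $M$ and every $a\in Y$ there is a model $N\sqsupseteq M$ which covers $a$.
\end{lemma}

\begin{proof}
Let $Z=[Y]^{\leq\omega_1}$ and $A=\omega_1\cup{}^Z\omega_1$. By Lemma \ref{lem:local}, club many $x\in[A]^\omega$ have the following property: each $a\in Y$ belongs to some $K\in Z$ such that $g(K)\in x$ for all $g\in x\cap{}^Z\omega_1$. Indeed, if $N\sqsupseteq x$ covers $a$, then any $K\in N\cap Z$ with $a\in K$ will do.

This property is definable from $Y$. So $M$ contains a club of sets which have it, and therefore $M\cap A$ has it. Given $a$, take such a $K$ for $M\cap A$, and let $N$ be the Skolem hull of $M\cup\{K\}$. Every countable ordinal in $N$ has the form $g(K)$ with $g\in M\cap{}^Z\omega_1$. Hence $M\sqsubseteq N$.
\end{proof}

\section{Singular cardinal hypothesis}\label{sec:sch}

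This section proves the main theorem.

\begin{theorem}\label{thm:main}
Assume $\SSR$. Then $\kappa^\omega=\kappa$ for every regular $\kappa\geq\omega_2$.
\end{theorem}

If $\lambda$ is singular of cofinality $\omega$, the theorem gives $\lambda^+\leq\lambda^\omega\leq(\lambda^+)^\omega=\lambda^+$. By Fact \ref{fact:silver} we obtain \cite[Corollary 4.2]{SV}.

\begin{cor}
The Singular Cardinal Hypothesis follows from $\SSR$. \qed
\end{cor}

For the rest of the section assume $\SSR$ and fix a regular $\kappa\geq\omega_2$. We apply Lemma \ref{lem:global} with $Y=\kappa$.

\begin{lemma}\label{lem:gap}
For every model $M$ there is $\alpha(M)<\kappa$ with the following property. For each $\beta<\kappa$ there are a model $N\sqsupseteq M$ and $\gamma\in N\cap E^\kappa_{\omega_1}$ such that $\gamma>\beta$ and $N\cap\gamma\subseteq\alpha(M)$.
\end{lemma}

\begin{proof}
For each $\delta\in E^\kappa_{\omega_1}$ take a model $N_\delta\sqsupseteq M$ which covers $\delta$. By Lemma \ref{lem:basic}(b), $\gamma_\delta=\min(N_\delta\setminus\delta)$ is in $E^\kappa_{\omega_1}$. The countable set $N_\delta\cap\gamma_\delta=N_\delta\cap\delta$ is bounded in $\delta$. By pressing down, one bound $\alpha(M)$ works for stationarily many $\delta$.
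\end{proof}

Taking $\beta$ above $M\cap\kappa$, we see that $M\cap\kappa\subseteq\alpha(M)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
List ${}^{<\omega}\kappa$ in order type $\kappa$ so that each sequence comes after its proper initial segments. For example, order first by largest entry, then by length, and then lexicographically. By recursion along this list we choose models $M_s$ and ordinals $\gamma_s\in M_s\cap\kappa$. Let $M_\emptyset$ be any model and let $\gamma_\emptyset=0$. If $s$ is an immediate successor of $t$, use Lemma \ref{lem:gap} to choose $M_s\sqsupseteq M_t$ and $\gamma_s\in M_s\cap E^\kappa_{\omega_1}$ such that
\begin{enumerate}
\item[(i)] $M_s\cap\gamma_s\subseteq\alpha(M_t)$,
\item[(ii)] $\gamma_s>\alpha(M_r)$ for all $r$ listed before $s$.
\end{enumerate}
By (ii), the intervals $J_s=[\gamma_s,\alpha(M_s))$ are pairwise disjoint. Let $\xi=M_\emptyset\cap\omega_1$.

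Now let $b\in{}^\omega\kappa$. The ordinals $\gamma_{b\upharpoonright n}$ are strictly increasing. Let $\delta<\kappa$ be their supremum. Apply Lemma \ref{lem:global} to the model $\bigcup_n M_{b\upharpoonright n}$ to get a $\sqsubseteq$-extension $N$ which covers $\delta$. By (i) and Lemma \ref{lem:basic}(a), we have $N\cap\gamma_{b\upharpoonright(n+1)}\subseteq\alpha(M_{b\upharpoonright n})$ for every $n$. Therefore
\[
N\cap\delta\subseteq\bigcup_{n<\omega}J_{b\upharpoonright n}.
\]
Let $\gamma=\min(N\setminus\delta)$. By Lemma \ref{lem:basic}(b), $\gamma$ is a limit ordinal below $\kappa$ of cofinality at most $\omega_1$. By Lemma \ref{lem:basic}(a), $c_\gamma[\xi]$ is a cofinal subset of $N\cap\gamma=N\cap\delta$, which in turn is cofinal in $\delta$. Each $J_{b\upharpoonright n}$ is bounded in $\delta$. So $c_\gamma[\xi]$ meets $J_{b\upharpoonright n}$ for infinitely many $n$, and it meets no $J_s$ with $s\not\subseteq b$. It follows that
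\[
b=\bigcup\{s\in{}^{<\omega}\kappa: J_s\cap c_\gamma[\xi]\neq\emptyset\}.
\]
The intervals $J_s$ and the ordinal $\xi$ do not depend on $b$. Thus $b$ is determined by the ordinal $\gamma<\kappa$, and $\kappa^\omega=\kappa$.
\end{proof}

\section{Better scales and weak square}\label{sec:local}

Let $(\lambda_n:n<\omega)$ be a strictly increasing sequence of regular cardinals with supremum $\lambda$. A \emph{scale} on it is a sequence $(f_\beta:\beta<\lambda^+)$ which is increasing and cofinal in $\prod_n\lambda_n$ under eventual domination. The scale is \emph{better} if for each $\gamma<\lambda^+$ of uncountable cofinality there are a club $C\subseteq\gamma$ and $k:C\to\omega$ such that $f_\beta(n)<f_\rho(n)$ whenever $\beta<\rho$ are in $C$ and $n\geq k(\beta),k(\rho)$.

A \emph{$\square(\kappa)$-sequence} assigns a club $C_\delta\subseteq\delta$ to each limit $\delta<\kappa$, so that $C_\gamma\cap\delta=C_\delta$ whenever $\delta<\gamma$ is a limit point of $C_\gamma$, and so that there is no thread. A \emph{thread} is a club $C\subseteq\kappa$ with $C\cap\delta=C_\delta$ at all its limit points $\delta<\kappa$.

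We prove the following two results, which give Theorems 4.1 and 2.1 of \cite{SV}.

\begin{theorem}\label{thm:scale}
Let $\lambda$ be singular of cofinality $\omega$, and assume $\SSR(\lambda)$ or $\SSR(\lambda^+)$. Then no strictly increasing $\omega$-sequence of regular cardinals with supremum $\lambda$ carries a better scale.
\end{theorem}

\begin{theorem}\label{thm:square}
If $\kappa\geq\omega_2$ is regular and $\SSR(\kappa)$ holds, then there is no $\square(\kappa)$-sequence.
\end{theorem}

Lemma \ref{lem:global} uses reflection at a larger cardinal, so under these hypotheses we get the gaps from a game instead. Let $(\kappa_n:n<\omega)$ be a nondecreasing sequence of regular cardinals $\geq\omega_2$. In round $n$, player I plays $\alpha_n<\kappa_n$, player II plays $\beta_n<\kappa_n$, and player I answers with $\gamma_n\in E^{\kappa_n}_{\omega_1}$ above $\beta_n$.

\begin{lemma}\label{lem:game}
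Assume $\SSR(\kappa)$ for some $\kappa\geq\sup_n\kappa_n$. Then {\rm I} has a strategy $\sigma$ with the following property. For every play according to $\sigma$ and every $\delta<\theta$, some model $N$ covers $\delta$ and satisfies $\gamma_n\in N$ and $N\cap\gamma_n\subseteq\alpha_n$ for all $n$.
\end{lemma}

\begin{proof}
Choose $F:[\kappa]^{<\omega}\to\kappa$ so that each countable $F$-closed set satisfies the conclusion of Lemma \ref{lem:local} and is closed under the map $(\gamma,\eta)\mapsto c_\gamma(\eta)$ on $E^\kappa_{\omega_1}\times\omega_1$. Given a play, let $x$ be the $F$-closure of $\{\gamma_n:n<\omega\}$, and declare that I wins if $x\cap\gamma_n\subseteq\alpha_n$ for all $n$. In that case take $N\sqsupseteq x$ covering $\delta$. By Lemma \ref{lem:basic}(a), $x\cap\gamma_n$ is cofinal in $N\cap\gamma_n$, so $N$ is as required.

It remains to find a winning strategy for I. The game is closed for I, so by the Gale--Stewart theorem it suffices to defeat a given strategy $\tau$ of II. Choose increasing $\gamma_n\in E^{\kappa_n}_{\omega_1}$ such that the move of $\tau$ in round $n$ is below $\gamma_n$ whenever all previous moves are. This is possible because club many ordinals below $\kappa_n$ have this closure property. Let $x$ be the $F$-closure of the $\gamma_n$, and pick $\alpha_n<\gamma_n$ with $x\cap\gamma_n\subseteq\alpha_n$. Then the moves $\alpha_n,\gamma_n$ are legal against $\tau$, and they win.
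\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Suppose that $(f_\beta:\beta<\lambda^+)$ is a better scale on $(\lambda_n:n<\omega)$, and list it in $p$. After dropping finitely many coordinates we have $\lambda_0\geq\omega_2$. Take $\sigma$ from Lemma \ref{lem:game} with $\kappa_n=\lambda_n$.

There are fewer than $\lambda_n$ positions at the start of round $n$. So we can choose $\delta<\delta'<\lambda^+$ such that, for all large $n$:
\begin{enumerate}
\item[(i)] every move $\alpha_n$ that $\sigma$ can make is below $f_\delta(n)$,
\item[(ii)] every answer $\gamma_n$ that $\sigma$ can give to $\beta_n=f_\delta(n)$ is below $f_{\delta'}(n)$.
\end{enumerate}
Let II play $f_\delta(n)$ for even $n$ and $f_{\delta'}(n)$ for odd $n$. Take $N$ for this play and for $\delta$, and let $J_n=[f_\delta(n),f_{\delta'}(n)]$. For large even $n$ we have $\gamma_n\in N\cap J_n$. For large odd $n$ we have $J_n\subseteq[\alpha_n,\gamma_n)$, so $N\cap J_n=\emptyset$.

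If $N$ contained some $\beta\in[\delta,\delta']$, then $f_\beta(n)$ would be in $N\cap J_n$ for all large $n$. Hence $\gamma=\min(N\setminus\delta)$ is above $\delta'$. By Lemma \ref{lem:basic}(b), $\gamma<\lambda^+$ and $\cof(\gamma)=\omega_1$. Let $C,k\in N$ witness that the scale is better at $\gamma$. Fix $m$ such that $B=\{\beta\in C:k(\beta)\leq m\}$ is unbounded in $\gamma$, and fix $\beta^*\in B$ above $\delta'$. Let $\rho=\sup(N\cap\gamma)$. Then $\rho\leq\delta$ and $\rho\in C$.

Take an even $n\geq m,k(\rho)$ so large that
\[
f_\rho(n)\leq f_\delta(n)<\gamma_n<f_{\delta'}(n)<f_{\beta^*}(n).
\]
Since $\gamma_n,B\in N$, elementarity gives $\beta\in B\cap N$ with $\gamma_n<f_\beta(n)$. But $\beta<\rho$, so $f_\beta(n)<f_\rho(n)<\gamma_n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Suppose that $(C_\delta)$ is a $\square(\kappa)$-sequence, and list it in $p$. Take $\sigma$ from Lemma \ref{lem:game} with all $\kappa_n=\kappa$. Let $D$ be the club of limit ordinals below $\kappa$ which are closed under $\sigma$.

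Let $\delta<\kappa$ be a limit point of $D$ of cofinality $\omega$. We claim that $C_\delta$ contains a final segment of $D\cap\delta$. If not, choose $\beta_0<\delta_0<\beta_1<\delta_1<\cdots$ converging to $\delta$, with $\delta_n\in D$ and $[\beta_n,\delta_n]\cap C_\delta=\emptyset$. Let II play the $\beta_n$, and take $N$ for this play and for $\delta$. Since $\gamma_n,\alpha_{n+1}<\delta_n$, we have
\[
N\cap[\gamma_n,\gamma_{n+1})\subseteq[\gamma_n,\alpha_{n+1})\subseteq[\beta_n,\delta_n].
\]
Thus $N\cap C_\delta\subseteq\gamma_0$. On the other hand, $\gamma=\min(N\setminus\delta)$ is a limit ordinal below $\kappa$ by Lemma \ref{lem:basic}(b). The set $N\cap C_\gamma$ is cofinal in $N\cap\gamma$, and hence in $\delta$. So $C_\gamma\cap\delta=C_\delta$, and $N\cap C_\delta$ is cofinal in $\delta$. This contradiction proves the claim.

By pressing down, there are $\eta$ and a stationary set $S$ of such $\delta>\eta$ with $D\cap[\eta,\delta)\subseteq C_\delta$. If $\delta<\delta'$ are in $S$, then $\delta$ is a limit point of $C_{\delta'}$, so $C_\delta=C_{\delta'}\cap\delta$. Therefore $\bigcup_{\delta\in S}C_\delta$ is a thread, which is impossible.
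\end{proof}

\section{$\mathrm{ITP}$ and $\mathrm{TP}$}\label{sec:trees}

Let $\lambda\geq\omega_2$ and $X=[\lambda]^{\leq\omega_1}$. A \emph{thin $(\omega_2,\lambda)$-tree} is a set $\F\subseteq\bigcup_{u\in X}{}^u2$, closed under restrictions, whose levels $\lev_u=\F\cap{}^u2$ are nonempty and of size at most $\omega_1$. A function $b\in{}^\lambda2$ is a \emph{cofinal branch} if $b\rst u\in\F$ for all $u\in X$.

The \emph{strong tree property} of $\omega_2$ says that every such tree, for every $\lambda$, has a cofinal branch. The \emph{super tree property} says that, for every choice of $f_u\in\lev_u$ for $u\in X$, some cofinal branch $b$ satisfies $b\rst u=f_u$ for stationarily many $u$. The axiom $\MAC$ says that in a countable poset any $\omega_1$ dense sets are met by a filter. We prove \cite[Theorem 3.1]{SV}.

\begin{theorem}\label{thm:trees}
Assume $\MAC$.
\begin{enumerate}
\item[(a)] $\SR$ implies the super tree property of $\omega_2$.
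\item[(b)] $\SSR$ implies the strong tree property of $\omega_2$.
\end{enumerate}
\end{theorem}

Fix $\lambda$ and a thin tree $\F$. We apply Lemma \ref{lem:global} with $Y=X\cup{}^\lambda2$. Note that a model which covers $u\in X$ has an element $w\in X$ with $u\subseteq w$.

For a countable set $M$ let $u_M=\bigcup(X\cap M)$. Suppose that the domain of $f\in\F$ includes $u_M$. We say that $M$ \emph{approximates} $f$ if $f\rst u\in M$ for all $u\in X\cap M$. We say that $M$ \emph{guesses} $f$ if some $b\in{}^\lambda2\cap M$ agrees with $f$ on $u_M$. Since the levels have size at most $\omega_1$, any two models $M\sqsubseteq N$ satisfy
\begin{equation}\label{eq:levels}
N\cap\lev_u=M\cap\lev_u\quad\text{for all }u\in X\cap M.
\end{equation}

The first lemma is a form of Kurepa's argument on narrow trees. It replaces \cite[Lemma 3.4]{SV}. Let $\chi$ be a regular cardinal much larger than $\theta$.

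\begin{lemma}\label{lem:narrow}
Let $Q\prec H_\chi$ be countable, and suppose that $Q$ contains a sequence $(B_u:u\in X)$ of countable sets $B_u\subseteq{}^u2$. If $f\in\lev_{u_Q}$ and $f\rst u\in B_u$ for all $u\in X\cap Q$, then $Q$ guesses $f$.
\end{lemma}

\begin{proof}
Say that $v$ \emph{separates} $w\in X$ if $v\subseteq w$ and distinct members of $B_w$ differ on $v$. Some $v\in X$ separates cofinally many $w$. Otherwise there is an increasing sequence $(v_\alpha:\alpha<\omega_1)$ in $X$ such that $v_\alpha$ separates no superset of $v_{\alpha+1}$. But the union $w$ of this sequence is separated by some $v_\alpha$, since $B_w$ is countable.

Take such a $v$ in $Q$, and let $W$ be the set of $w$ that it separates. Since $f\rst v\in B_v\subseteq Q$, the set $\G$ of those $g\in\bigcup_{w\in W}B_w$ which extend $f\rst v$ belongs to $Q$. By separation, $\G\cap Q=\{f\rst w:w\in W\cap Q\}$. By elementarity, the members of $\G$ are pairwise compatible and their domains cover $\lambda$. So $b=\bigcup\G$ shows that $Q$ guesses $f$.
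\end{proof}

\begin{lemma}\label{lem:guess}
Assume $\SSR$ and $\MAC$. For every model $M_0$ there is a model $M\sqsupseteq M_0$ which guesses every $f\in\F$ that it approximates.
\end{lemma}

\begin{proof}
Let $\Pcal$ be the set of models $N\sqsupseteq M_0$, ordered by reverse inclusion. Take a countable $Q\prec H_\chi$ containing $\Pcal$, $\lambda$ and $\F$. We work with the countable poset $\Pcal\cap Q$.

For $a\in Y\cap Q$, the set $D_a$ of conditions which cover $a$ is dense, by Lemma \ref{lem:global} and elementarity. For each $f\in\lev_{u_Q}$ not guessed by $Q$, let $E_f$ be the set of conditions which do not approximate $f$. We check that $E_f$ is dense. Suppose that $N\in\Pcal\cap Q$ has no extension in $E_f$. By Lemma \ref{lem:global}, $Q$ contains a sequence $((N_u,w_u):u\in X)$ with $N\subseteq N_u\in\Pcal$ and $u\subseteq w_u\in X\cap N_u$. Let
\[
B_u=\{g\rst u: g\in N_u\cap\lev_{w_u}\}.
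\]
For $u\in X\cap Q$ the condition $N_u$ approximates $f$, so $f\rst u\in B_u$. By Lemma \ref{lem:narrow}, $Q$ guesses $f$, contrary to assumption.

There are at most $\omega_1$ sets $D_a$ and $E_f$. Let $G$ be a filter meeting all of them, and let $M=\bigcup G$. Then $M$ is a model and $M_0\sqsubseteq M\subseteq Q$. Also $u_M=u_Q$, since $M$ covers each $u\in X\cap Q$.

Suppose that $M$ approximates $f$. We may assume $f\in\lev_{u_Q}$. By \eqref{eq:levels}, every member of $G$ approximates $f$. Hence $Q$ guesses $f$, by some $b\in Q$. As $G$ meets $D_b$, there is $K\in M$ of size at most $\omega_1$ with $b\in K\subseteq{}^\lambda2$. Choose $u\in X\cap M$ on which any two members of $K$ differ. Then $b$ is the unique member of $K$ extending $f\rst u\in M$. So $b\in M$, and $M$ guesses $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
(a) Fix $\vec f=(f_u:u\in X)$ with $f_u\in\lev_u$. Take a regular $\mu$ which is large relative to $\lambda$, and take $\theta$ large relative to $\mu$. Let $Z$ be the set of countable elementary submodels of $H_\mu$ which contain $\lambda,\F,\vec f$ and guess everything they approximate. Then $Z$ is stationary. Indeed, given $F:[H_\mu]^{<\omega}\to H_\mu$, apply Lemma \ref{lem:guess} to a model containing $F$ and these objects, and intersect the result with $H_\mu$.

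By $\SR$, the set $Z$ reflects to some $K\supseteq\omega_1$ of size $\omega_1$. Then $K\prec H_\mu$, since each finite subset of $K$ lies in a member of $Z\cap[K]^\omega$. Let $w=K\cap\lambda$. Take a model $N$ containing $K$ and $f_w$ such that $M=N\cap K$ is in $Z$. For $u\in X\cap M$ we have $u\subseteq w$ and $\lev_u\subseteq K$, so $f_w\rst u\in N\cap K$. Thus $M$ approximates $f_w$, and so guesses it by some $b\in M$. The functions $b,f_w\in N$ agree on $N\cap w\subseteq u_M$. By elementarity of $N$, $b\rst w=f_w$.

The set $\{u\in X:b\rst u=f_u\}$ belongs to $K$ and has $w$ as an element. Since $w$ lies in every club of $X$ which belongs to $K$, this set is stationary. In particular it is cofinal, so $b$ is a cofinal branch.

\medskip
(b) Take $M$ as in Lemma \ref{lem:guess}. By Lemma \ref{lem:global} there are a model $N\sqsupseteq M$ and $w\in X\cap N$ with $u_M\subseteq w$. Pick $f\in N\cap\lev_w$. By \eqref{eq:levels}, $M$ approximates $f$, and so guesses it by some $b\in M$. Then $b\rst u\in\F$ for all $u\in X\cap M$. By elementarity, $b$ is a cofinal branch.
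\end{proof}

\end{document}
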